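\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Sharp conditions for the existence of rotating planet solutions to the Euler-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating gaseous planet is modeled by the Euler-Poisson equations outside a solid core. For adiabatic exponents $\gamma>4/3$, Wu constructed equilibria of prescribed mass when the rotation is slow or the core is heavy. We replace slow rotation by a condition at infinity whose logarithmic rate is optimal. For heavy cores of class $C^{1,\alpha}$ we show that the critical exponent is exactly $(4+\alpha)/(3+\alpha)$. In particular it is $5/4$ for smooth cores.
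\end{abstract}

\maketitle

\section{Introduction}

A self-gravitating gas around a rigid core $K$ obeys the Euler-Poisson equations
\begin{equation}\label{EP}
\begin{cases}
\rho_t+\nabla\cdot(\rho\mathbf v)=0,\\
(\rho\mathbf v)_t+\nabla\cdot(\rho\mathbf v\otimes\mathbf v)+\nabla p=\rho\nabla(B\rho+\Phi)
\end{cases}
\end{equation}
in $\R^3\setminus K$. The pressure is $p=f(\rho)$, the potential of the gas is $B\rho=\rho*|x|^{-1}$, and $\Phi$ is the potential of the core. Let $(r,\theta,z)$ be cylindrical coordinates. For steady axisymmetric motion with $\mathbf v=r\Omega(r)\mathbf e_\theta$, the system reduces to
\begin{equation}\label{steady}
\nabla p=\rho\nabla(B\rho+\Phi+J),\qquad J(r)=\int_0^r s\Omega^2(s)\,ds .
\end{equation}
One prescribes $\Omega$ and the mass $M$ of the gas and asks whether \eqref{steady} can be solved. The model equation of state is $f(s)=s^\gamma$.

For stars without a core and $\gamma>4/3$, Auchmuty and Beals \cite{AB} found solutions by minimizing the energy, assuming $J(\infty)-J(r)=o(1/r)$. Lions \cite{L1} developed the axisymmetric minimization problem further, and Li \cite{Li} treated slow uniform rotation. Some exponents below $4/3$ are reached by perturbation or continuation from a spherical star (Jang and Makino \cite{JM}, Strauss and Wu \cite{SW1,SW2}), and by constrained minimization when the angular momentum is prescribed (Charles \cite{Ch}). Radial equilibria around a solid ball were studied by Kuan and Lin \cite{KL}, and rotating atmospheres over a ball by Makino \cite{Ma}.

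The work closest to ours is that of Wu \cite{Wu}, who considered general axisymmetric cores with $\gamma>4/3$. He proved existence when $\|J\|_\infty$ is small, when $\Omega$ is a small constant, and when $\Phi$ is replaced by $\mu\Phi$ with $\mu$ large. He also proved non-existence for large constant $\Omega$. Our aim is to find out how much of the smallness of $J$, and of the restriction $\gamma>4/3$, is really needed.

Two informal observations suggest the answers. First, a thin ring of radius $r$ has binding energy of order $r^{-1}\log r$. Gas should therefore not escape as long as $J(\infty)-J(r)$ is of smaller order, however large $J$ may be. Second, a heavy core presses the gas into a thin layer on its surface. If the gas collects in a patch of width $w$ on a $C^{1,\alpha}$ surface, the layer has depth $w^{1+\alpha}$. Its enthalpy, of order $w^{-(3+\alpha)(\gamma-1)}$, dominates its potential $1/w$ precisely when $\gamma>(4+\alpha)/(3+\alpha)$. We prove both thresholds, with existence on one side and examples of non-existence on the other. The non-existence results concern all equilibria, not only energy minimizers.

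\section{Statement of Results}

Let $K$ be a bounded axisymmetric domain and $D=\R^3\setminus K$. Throughout, $\Phi\in C^1(\R^3)$ is positive, axisymmetric and tends to $0$ at infinity, and $r\Omega^2(r)$ is continuous on $[0,\infty)$. We call $\Phi$ \emph{gravitational} if $\Phi=B\rho_K$ with $0\le\rho_K\in L^q(K)$, $q>3$. In that case we put $M_K=\int\rho_K$.

The function $f$ is continuous and strictly increasing on $[0,\infty)$, with $f(0)=0$, $\int_0^1f(t)t^{-2}dt<\infty$, and $f(s)/s\to\infty$ as $s\to\infty$. Let
\[
A(s)=s\int_0^s\frac{f(t)}{t^2}\,dt .
\]
The enthalpy $A'$ is an increasing homeomorphism of $[0,\infty)$. Let $g$ be its inverse, extended by $0$ to negative arguments. Then $f(g(u))=\int_0^ug$.

A \emph{solution of mass $M$} is a bounded continuous axisymmetric function $\rho:D\to[0,\infty)$ with $\int\rho=M$ such that
\begin{equation}\label{bern}
A'(\rho)-B\rho-\Phi-J\quad\text{is locally constant on }\{\rho>0\}.
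\end{equation}
This is the integrated form of \eqref{steady}. The solutions we construct have a single constant in \eqref{bern}. The non-existence theorems allow a different constant on each component.

We shall use the conditions
\begin{align}
&\lim_{s\to0}f(s)s^{-4/3}=0,\label{f0}\\
&\lim_{s\to\infty}f(s)s^{-4/3}=\infty,\label{finf}\\
&cs^\gamma\le f(s)\le Cs^\gamma\quad\text{for }s\ge1,\text{ where }\gamma>1.\label{fgamma}
\end{align}
The first two are assumed throughout \cite{Wu}. Our first result says that the rotation needs to be slow only on one annulus.

\begin{theorem}\label{thm:window}
Assume \eqref{f0} and \eqref{finf}. For all $M>0$ and $a>0$ there are $b>a$ and $\epsilon>0$ such that a compactly supported solution of mass $M$ exists whenever $J(b)-J(a)\le\epsilon$.
\end{theorem}

Since $\Omega$ is unrestricted for $r<a$ and $r>b$, this contains Theorems 2.1 and 2.2 of \cite{Wu}. The next theorem has no smallness assumption at all.

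\begin{theorem}\label{thm:log}
Assume \eqref{finf}, and that $cs^{\gamma_0}\le f(s)\le Cs^{\gamma_0}$ for $s\le1$, where $\gamma_0>4/3$. Let $\Phi$ be gravitational, and suppose that $j(r)=\int_r^\infty s\Omega^2(s)\,ds$ is finite and satisfies
\begin{equation}\label{logcond}
\liminf_{r\to\infty}\frac{r\,j(r)}{\log r}=0 .
\end{equation}
Then there is a solution of every mass $M>0$. It can be taken compactly supported if $M+M_K\ne\liminf_{r\to\infty}rj(r)$.
\end{theorem}

Condition \eqref{logcond} is unchanged when $\Omega$ is multiplied by a constant. For a given $\Omega$ there is at most one exceptional mass, and for that mass we do not know whether the support can be taken compact.

We turn to heavy cores. Fix $\omega\ge0$ and let $\Psi=\Phi+\frac12\omega^2r^2$. A \emph{well} is a bounded axisymmetric open set $\cO$ with $|\cO\cap D|>0$ and
\[
\esssup_{\cO\cap D}\Psi>\sup_{\partial\cO\cap D}\Psi .
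\]
If $\omega=0$, every large ball about the origin is a well. Put
\[
\gamma_\alpha=\frac{4+\alpha}{3+\alpha}.
\]

\begin{theorem}\label{thm:heavy}
Let $M>0$, $\omega\geq0$ and a profile $\Omega_0(r)$ be given. Assume one of the following.
\begin{enumerate}[(a)]
\item There is a well, and \eqref{finf} holds.
\item There is a well, $D$ is connected, $\Phi$ is gravitational, $\partial K$ and $\Phi$ are of class $C^{1,\alpha}$ with $0<\alpha\le1$, and \eqref{fgamma} holds with $\gamma>\gamma_\alpha$.
\item There is a well whose closure misses the axis, and \eqref{fgamma} holds.
\item $K$ is a ball of radius $a$ about the origin, $\Phi=M_K/|x|$ on $D$, $\omega^2<M_K/a^3$, and \eqref{fgamma} holds.
\end{enumerate}
Then for all large $\mu$ there is a compactly supported solution of mass $M$ with core potential $\mu\Phi$ and with $\Omega^2=\Omega_0^2+\mu\omega^2$. In (b) one may also take $\gamma=\gamma_\alpha$ if $M$ is small enough.
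\end{theorem}

Case (a) with $\omega=0$ contains Theorems 2.3 and 2.4 of \cite{Wu}. When $\omega=0$, connectedness in (b) is no restriction, since cavities may be left empty and counted as part of $K$. If $\rho_K$ is bounded, then $\Phi\in C^{1,\alpha}$ for all $\alpha<1$. So the heavy core theorems hold for every smooth core of bounded density and every $\gamma>5/4$. In (c) and (d), every $\gamma>1$ is allowed.

The remaining two theorems show that these conditions are sharp. As in \cite{Wu}, $K$ satisfies the \emph{no trapping condition} if $(r,\theta,z)\in D$ and $r'>r>0$ imply $(r',\theta,z)\in D$.

\begin{theorem}\label{thm:fast}
Assume \eqref{finf} and the no trapping condition. There are an absolute constant $C_0$ and a number $s_*=s_*(M,f)>0$ such that no solution of mass $M$ exists if
\begin{equation}\label{fastcond}
\Omega^2(r)+\frac{\partial_r\Phi}{r}\ \ge\ C_0\,\frac{M}{r^3}\log\Big(1+\frac{s_*r^3}{M}\Big)\quad\text{in }D\cap\{r>0\}.
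\end{equation}
\end{theorem}

For example, let $K$ be a homogeneous ball of radius $a$. Then $|\partial_r\Phi|/r\le C(1+r)^{-3}$, so \eqref{fastcond} holds for a profile with $rj(r)/\log r\to3C_0M$. Since $M$ is arbitrary, the zero in \eqref{logcond} cannot be replaced by any positive number.

The right side of \eqref{fastcond} is at most $C_0s_*$. For the same ball with potential $\mu\Phi$, there is therefore no solution with constant $\Omega^2\ge\mu M_K/a^3+C_0s_*$. Hence the Keplerian bound in (d) is optimal under \eqref{finf}. For constant $\Omega$, Theorem \ref{thm:fast} dispenses with the two extra hypotheses on $f$ in \cite[Theorem 2.5]{Wu}. Unlike that theorem, it needs $\partial_r\Phi/r$ to be bounded below.

\begin{theorem}\label{thm:soft}
Let $0\le\alpha\le1$. There are a core $K$ and a smooth gravitational potential $\Phi$ with the following properties. The boundary $\partial K$ is Lipschitz if $\alpha=0$, $C^{1,\alpha}$ if $0<\alpha<1$, and $C^\infty$ if $\alpha=1$. Let $\Omega\equiv0$, assume \eqref{fgamma}, and suppose that either
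\begin{enumerate}[(i)]
\item $\gamma<\frac{4+\alpha}{3+\alpha}$ and $M>0$, or
\item $\gamma=\frac{4+\alpha}{3+\alpha}$ and $M$ is large enough.
\end{enumerate}
Then for all large $\mu$ there is no compactly supported solution of mass $M$ with core potential $\mu\Phi$.
\end{theorem}

Thus $\gamma_\alpha$ is the exact threshold in Theorem \ref{thm:heavy}(b), and at the threshold the mass decides. The case $\alpha=0$ shows that the exponent $4/3$ in \eqref{finf} cannot be lowered in Theorems \ref{thm:window}, \ref{thm:log} and \ref{thm:heavy}(a).

Theorems \ref{thm:window} and \ref{thm:log} are proved in Section \ref{sec:fixed}, after the preparation in Section \ref{sec:var}. Theorems \ref{thm:heavy}, \ref{thm:fast} and \ref{thm:soft} occupy Sections \ref{sec:heavy}, \ref{sec:fast} and \ref{sec:soft}.

\section{Variational Formulation}\label{sec:var}

Densities are extended by zero to $\R^3$. We write $S(x,t)$ for the ball of center $x$ and radius $t$, $Q_b=\{r\le b,\ |z|\le b\}$, and $G(\rho)=\frac12\int\rho B\rho$. The quadratic form $G$ is non-negative.

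\begin{lemma}\label{lem:pot}
Let $\rho\ge0$ be bounded, with $\int\rho\le m$.
\begin{enumerate}[(a)]
\item $B\rho$ is $C^1$ and tends to $0$ at infinity, and
\[
B\rho\le Cm^{2/3}\|\rho\|_\infty^{1/3},\quad |\nabla B\rho|\le C(m+\|\rho\|_\infty),\quad G(\rho)\le Cm^{2/3}\int\rho^{4/3}.
\]
\item If $\rho$ is axisymmetric, $r=r(x)>0$ and $\rho\le s$ on $S(x,r/2)$, then
\[
B\rho(x)\le\frac{Cm}{r}\log\Big(2+\frac{sr^3}{m}\Big),\qquad |\nabla B\rho(x)|\le C\Big(\sqrt{\frac{sm}{r}}+\frac m{r^2}\Big).
\]
\item If $\rho\le N$ is axisymmetric and $B\rho(x)\ge\eta>0$, then $r(x)\le T$ and $\int_{S(x,T)}\rho\ge\delta$, where $T,\delta>0$ depend only on $\eta,m,N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is classical; see \cite{AB,Wu}. For (b), let $\nu(t)$ be the mass in $S(x,t)$. Then
\begin{equation}\label{layer}
B\rho(x)=\int_0^\infty\frac{\nu(t)}{t^2}\,dt,\qquad|\nabla B\rho(x)|\le2\int_0^\infty\frac{\nu(t)}{t^3}\,dt .
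\end{equation}
For $t\le r/2$ the ball has at least $cr/t$ disjoint rotated copies, so $\nu(t)\le C\min(st^3,mt/r)$. For $t>r/2$ use $\nu\le m$. Splitting the integrals at $t=\sqrt{m/(sr)}$ gives (b).

In (c), the bound on $r(x)$ follows from (b). If $T\ge2m/\eta$, the mass outside $S(x,T)$ contributes at most $\eta/2$ to $B\rho(x)$. Then (a) bounds the mass inside from below.
\end{proof}

In the rest of this section we assume \eqref{finf}. We allow a constant to be added to the non-decreasing function $J$, and suppose that
\begin{equation}\label{norm}
K\subset Q_a,\qquad a\ge1,\qquad b\ge a+1,\qquad -1\le J(a)\le J(b)\le0 .
\end{equation}
Let
\[
E(\sigma)=\int\big(A(\sigma)-\sigma\Phi-\sigma J\big)\,dx-G(\sigma).
\]
Let $W_b$ be the set of axisymmetric $\sigma$ of mass $M$ that vanish outside $Q_b\cap D$ and satisfy $0\le\sigma\le N$. The next lemma fixes $N$. With $U=B\rho+\Phi+J$ we have the identity
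\begin{equation}\label{expand}
E(\sigma)-E(\rho)=\int\big(A(\sigma)-A(\rho)-U(\sigma-\rho)\big)\,dx-G(\sigma-\rho).
\end{equation}

\begin{lemma}\label{lem:min}
There is an $N>M$, depending only on $M,f,\Phi$, such that $E$ has a minimizer $\rho_b$ in $W_b$, and for some $\lambda_b\in\R$
\begin{equation}\label{EL}
\rho_b=g(B\rho_b+\Phi+J+\lambda_b)\quad\text{in }Q_b\cap D .
\end{equation}
\end{lemma}

\begin{proof}
Let $N>M$. The set $W_b$ is non-empty and weakly compact in $L^2(Q_b)$. Since $A$ is convex and $B$ is compact on $L^2(Q_b)$, a minimizer $\rho$ exists.

Choose $\lambda$ so that $\sigma=\min(N,g(U+\lambda))$ has mass $M$ on $Q_b\cap D$. At each point, $\sigma$ is the unique minimizer of $A(s)-(U+\lambda)s$ on $[0,N]$. By \eqref{expand}, $E(\sigma)<E(\rho)$ unless $\sigma=\rho$ a.e. So $\rho=\sigma$.

The set $\{a<r<a+1,\ |z|<1\}$ has volume greater than $1$, so it contains a point where $\rho\le M$. Evaluating there gives $\lambda\le A'(M)+1$. Therefore
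\[
A'(\|\rho\|_\infty)\le CM^{2/3}\|\rho\|_\infty^{1/3}+\|\Phi\|_\infty+A'(M)+1 .
\]
As $A'(s)\ge f(s)/s$, condition \eqref{finf} bounds $\|\rho\|_\infty$ in terms of $M,f,\Phi$. Take $N$ larger than this bound.
\end{proof}

The following lemma adapts the sliding argument of \cite{Li,Wu}. We do not assume that $\Phi$ is monotone for large $|z|$.

\begin{lemma}\label{lem:conf}
For each $\eta>0$ there is an $R_\eta$, independent of $b$ and $J$, such that $\rho_b$ is supported in $Q_{R_\eta}$ if $\lambda_b\le-\eta$. If in addition $b>R_\eta$, then $\rho_b$ is a compactly supported solution.
\end{lemma}

\begin{proof}
Where $\rho_b>0$ we have $B\rho_b+\Phi>\eta$. By Lemma \ref{lem:pot}(c) and the decay of $\Phi$, there are $T,\delta>0$ and an integer $R_1$ with $K\subset Q_{R_1}$ such that $\{\rho_b>0\}\subset\{r\le R_1\}$, and such that $S(x,T)$ has mass at least $\delta$ whenever $\rho_b(x)>0$ and $x\notin Q_{R_1}$. Hence at most $N_1=(2T+2)M/\delta$ of the slabs $\{k<z\le k+1\}$, with $k\ge R_1$ an integer, contain gas.

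Choose integers $R_1=z_0<z_1<\cdots$ such that
\[
\sup_{z\ge z_{i+1}}\Phi<\min_{Q_{z_i+N_1}}\Phi .
\]
For some $i\le N_1$ the layer $\{z_i<z\le z_{i+1}\}$ is empty. Suppose there is gas above it. Translate the occupied slabs above it downward and stack them, in the same order, starting at height $z_i$. The new density is in $W_b$. The terms of $E$ involving $A$ and $J$ do not change. No mutual distance increases, so $G$ does not decrease. The integral $\int\rho_b\Phi$ increases strictly. This contradicts minimality.

The same argument applies to negative $z$. The last assertion follows from \eqref{EL}.
\end{proof}

\section{Existence for Large Rotation with Fixed Core Density}\label{sec:fixed}

\begin{proof}[Proof of Theorem \ref{thm:window}]
We estimate $\lambda_b$ as in \cite{Li,Wu}, but use only test functions and test points with $r>a$. We may enlarge $a$ so that $a\ge1$ and $K\subset Q_a$. Normalize $J(b)=0$ and take $\epsilon\le1$. Then \eqref{norm} holds for large $b$.

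Take a bounded axisymmetric $\sigma_1$ of mass $M$ with compact support in $\{r>a\}$, and let $\sigma_t=t^{-3}\sigma_1(\cdot/t)$. By \eqref{f0}, $\int A(\sigma_t)=o(1/t)$ as $t\to\infty$, while $G(\sigma_t)=G(\sigma_1)/t$. Fix $t\geq1$ such that $\sigma_t\le N$ and $\int A(\sigma_t)-G(\sigma_t)=-2e_0<0$. If $b$ is large and $\epsilon\le e_0/M$, then $E(\rho_b)\le-e_0$. Hence
\[
G(\rho_b)+\int\rho_b\Phi\ge e_0 .
\]
It follows that some ball $S(x_0,T)$, with $x_0\in Q_b$ on the axis, has mass at least $\delta$, where $T,\delta>0$ do not depend on $b$ or $J$. Indeed, if $G(\rho_b)\ge e_0/2$, then $B\rho_b\ge e_0/M$ somewhere in $Q_b$ and Lemma \ref{lem:pot}(c) applies. Otherwise the bounded set $\{\Phi>e_0/(4M)\}$ has mass at least $e_0/(4\|\Phi\|_\infty)$.

Let $\max(2a,T)\le\ell\le b$. The set $Q_b\cap\{a<r<\ell,\ |z-z(x_0)|<\ell\}$ has volume at least $\ell^3$, so it contains a point where $\rho_b\le M\ell^{-3}$. At that point $B\rho_b\ge\delta/(3\ell)$, and \eqref{EL} gives
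\[
\lambda_b\le A'(M\ell^{-3})-\frac{\delta}{3\ell}+\epsilon .
\]
By \eqref{f0} we can fix $\ell$, independently of $b$ and $J$, so that $A'(M\ell^{-3})\le\eta:=\delta/(9\ell)$. If also $\epsilon\le\eta$ and $b>\max(\ell,R_\eta)$, Lemma \ref{lem:conf} finishes the proof.
\end{proof}

For the rest of the section, assume the hypotheses of Theorem \ref{thm:log} and normalize $J=-j$. Then \eqref{norm} holds for a fixed large $a$ and all $b\ge a+1$. With $n=1/(\gamma_0-1)<3$, we have $cu^n\le g(u)\le Cu^n$ on bounded subsets of $[0,\infty)$.

Some point of $Q_b\cap\{r>b/2\}$ has $\rho_b\le Mb^{-3}$, so $\lambda_b\le A'(Mb^{-3})+j(b/2)\to0$. If $\liminf\lambda_b<0$, Lemma \ref{lem:conf} proves the theorem. So we assume from now on that $\lambda_b\to0$.

The functions $B\rho_b$ are uniformly bounded and uniformly Lipschitz. By \eqref{EL}, along a sequence $b\to\infty$ we have $\rho_b\to\rho$ locally uniformly on $D$. Mass at distance greater than $T$ contributes at most $M/T$ to a potential, so $B\rho_b\to B\rho$. Thus
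\begin{equation}\label{limit}
u:=A'(\rho)=(B\rho+\Phi-j)_+\quad\text{in }D,\qquad\int\rho\le M .
\end{equation}

To show that no mass is lost, we compare with a problem at infinity, in the manner of \cite{L2}. Let $I$ be the decreasing limit of $E(\rho_b)$. Let $E_\infty$ be $E$ without the term containing $\Phi$. Let $I_\infty(m)$ be the infimum of $E_\infty$ over compactly supported axisymmetric densities on $\R^3$ that have mass $m$ and are bounded by $N$. Both energies are $L^1$-continuous on densities bounded by $N$.

\begin{lemma}\label{lem:inf}
If $0<m_1\le m_2$, then
\begin{equation}\label{sub1}
0>I_\infty(m_1)\ge\frac{m_1}{m_2}I_\infty(m_2)\ge I_\infty(m_2).
\end{equation}
If $0\le\sigma\le N$ is axisymmetric on $D$ and has mass $m\le M$, then
\begin{equation}\label{sub2}
I\le E(\sigma)+I_\infty(M-m).
\end{equation}
\end{lemma}

\begin{proof}
Spread the mass $m_1$ uniformly over a solid torus with radii $2\ell$ and $\ell^{1-\kappa}$, where $0<\kappa<1$ and $(3-2\kappa)(\gamma_0-1)>1$. The density $\sigma$ is of order $\ell^{2\kappa-3}$, so $\int A(\sigma)=o(1/\ell)$. A ball of radius $t\in[\ell^{1-\kappa},\ell]$ centered in the torus has mass at least $ct/\ell$. By \eqref{layer}, $G(\sigma)\ge c\ell^{-1}\log\ell$. Finally $\int\sigma j\le m_1j(\ell)$. By \eqref{logcond}, $E_\infty(\sigma)<0$ for suitable large $\ell$.

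Replacing any $\sigma(r,z)$ by $\sigma(r,z/t)$, with $t\ge1$, multiplies the mass and $\int(A(\sigma)+j\sigma)$ by $t$, and multiplies $G$ by at least $t$. So $I_\infty(tm)\le tI_\infty(m)$, which completes \eqref{sub1}.

For \eqref{sub2}, let $m'\le m$ be the mass of $\sigma1_{Q_T}$. Add to $\sigma1_{Q_T}$ a competitor for $I_\infty(M-m')$, translated far along the axis. Its interactions with $\sigma1_{Q_T}$ and with $\Phi$ lower the energy. Hence $I\le E(\sigma1_{Q_T})+I_\infty(M-m')$. Use \eqref{sub1} and let $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:mass}
$\int\rho=M$ and $E(\rho)=I$.
\end{lemma}

\begin{proof}
Suppose $m=M-\int\rho>0$. Fix $0<s<1$ and put $t=1-s$. Choose $T_b\to\infty$ so slowly that $\rho_b1_{|x|\le T_b}\to\rho$ in $L^1$. The remainder $\tau_b=\rho_b1_{|x|>T_b}$ has mass tending to $m$. Also $\int\tau_b\Phi\to0$, and $B\tau_b\to0$ pointwise and boundedly. Therefore
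\[
E(t\rho_b)=E(t\rho)+E_\infty(t\tau_b)+o(1).
\]
Let $m'=M-\int t\rho=tm+sM$, so that $m\le m'\le M$. By Lemma \ref{lem:inf},
\[
\liminf E(t\rho_b)\ge I-I_\infty(m')+\frac{tm}{m'}I_\infty(m')\ge I+s|I_\infty(m)| .
\]
On the other hand, \eqref{expand}, \eqref{EL} and the convexity of $A$ give
\[
E(t\rho_b)-E(\rho_b)\le s\int\rho_b\big(A'(\rho_b)-A'(t\rho_b)-\lambda_b\big).
\]
Since $\lambda_b\to0$, we get $|I_\infty(m)|\le M\max_{0\le y\le N}(A'(y)-A'(ty))$. Letting $s\to0$ contradicts \eqref{sub1}. So $m=0$. Then $\rho_b\to\rho$ in $L^1$, and $E(\rho)=I$.
\end{proof}

Let $k=\liminf_{r\to\infty}rj(r)\in[0,\infty]$. Let $\tau_T=\rho1_{r>T}$, and let $m_T$ be its mass, so that $m_T\to0$.

\begin{lemma}\label{lem:tail}
Suppose $k>M+M_K$. There are $\delta>0$ and arbitrarily large $T$ such that
\[
B\tau_T\ge\frac\delta r\quad\text{and}\quad u\le\frac{\delta}{4r}\qquad\text{on }\{\tau_T>0\}.
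\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $M+M_K+3\delta<k$, and $\kappa\ge2$ with $\kappa M/(\kappa-1)\le M+\delta$. For $T$ large and $r\ge\kappa T$,
\[
B(\rho-\tau_T)\le\frac{M+\delta}r,\qquad\Phi\le\frac{M_K+\delta}r,\qquad j\ge\frac{M+M_K+3\delta}r .
\]
So \eqref{limit} gives
\begin{equation}\label{self}
B\tau_T\ge\delta/r\quad\text{on }\{\rho>0,\ r\ge\kappa T\}.
\end{equation}

We next find gaps in the support. Let $\rho(x)>0$ with $\ell=r(x)$ large, and use \eqref{self} with $T=\ell/\kappa$. The gas in $\{r>2\ell\}$ contributes at most $m_{2\ell}/\ell\le\delta/(2\ell)$. By Lemma \ref{lem:pot}(b), the mass $\nu$ in $\{\ell/\kappa<r\le2\ell\}$ satisfies $C\nu\log(2+N\ell^3/\nu)\ge\delta$. Hence $\nu\ge c/\log\ell$. Since $\sum1/i$ diverges and the mass is finite, infinitely many of the shells $\{\kappa^i\le r\le\kappa^{i+1}\}$ are empty. Take $T=\kappa^i$ for such an $i$. The first inequality now follows from \eqref{self}.

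For the second, assume $\tau_T\ne0$ and let $L>0$. As $u\to0$ at infinity, $\min(r,L)u$ attains its maximum over $\{r\ge T\}$ at a point $x$. Put $\ell=r(x)\ge2T$ and $h=u(x)>0$. On $\{r\ge\ell/2\}$ we have $u\le2h$, so $\rho\le Ch^n$. Apply Lemma \ref{lem:pot}(b) to $\tau_T$, and estimate the fields of $\rho-\tau_T$ and $\rho_K$ directly. This gives
\[
|\nabla(B\rho+\Phi)|\le\Gamma:=C\big(\sqrt{h^nm_T/\ell}+\ell^{-2}\big)\quad\text{on }\{r\ge\ell\}.
\]
Since $j$ is non-increasing, $u\ge h/2$ on the meridian half disk with center $x$ and radius $h/(2\Gamma)$ that lies in $\{r\ge\ell\}$. Rotating the half disk about the axis gives $m_T\ge c\,\ell h^{n+2}\Gamma^{-2}$. Therefore
\[
(h\ell)^2\le Cm_T\big(m_T+(h\ell)^{-n}\ell^{n-3}\big),
\]
with $C$ independent of $T$ and $L$. As $n<3$, this forces $h\ell\le\delta/4$ when $T$ is large. Thus $\min(r,L)u\le\delta/4$ on $\{r\geq T\}$. Let $L\to\infty$.
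\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By \eqref{limit} and Lemma \ref{lem:mass}, $\rho$ is a solution of mass $M$.

Suppose $k<M+M_K$, and take $\ell\to\infty$ along a sequence with $\ell j(\ell)\to k$. We have $\liminf_{|x|\to\infty}|x|(B\rho+\Phi)\ge M+M_K$. So for a small fixed $c>0$, $u\ge c/\ell$ on $\{r>\ell,\ |x|<(1+c)\ell\}$. This set has mass at least $c'\ell^{3-n}\to\infty$, which is absurd. So in this case $\lambda_b\to0$ cannot occur, and Lemma \ref{lem:conf} has already given a compactly supported solution.

Suppose $k>M+M_K$, and let $\tau=\tau_T$ be as in Lemma \ref{lem:tail}. By \eqref{sub2}, $E(\rho-\tau)\ge I=E(\rho)$. By \eqref{expand},
\[
0\le\int\big(u\tau-A(\tau)\big)-G(\tau)\le\Big(\frac\delta4-\frac\delta2\Big)\int\frac\tau r .
\]
So $\rho=0$ for $r>T$. For $r\le T$ we have $j\ge j(T)>0$, while $B\rho+\Phi\to0$ at infinity. By \eqref{limit}, the support is compact.
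\end{proof}

\section{Existence for Soft Equations of State with Heavy Core Density}\label{sec:heavy}

For $\gamma<4/3$ the energy is unbounded below, so we use a fixed point argument. Related fixed point formulations for stars appear in \cite{Au,JM,SW2}.

Let $\cO$ be a well and put
\[
\psi=\esssup_{\cO\cap D}\Psi-\Psi,\qquad v(s)=|\{\psi<s\}\cap\cO\cap D|,\qquad J_0(r)=\int_0^rs\Omega_0^2(s)\,ds .
\]
Then $\psi\ge0$ a.e. in $\cO\cap D$, $v(s)>0$ for $s>0$, and $\psi\ge d$ on $\partial\cO\cap D$ for some $d>0$. Up to a constant, $\mu\Phi+J=J_0-\mu\psi$.

\begin{lemma}\label{lem:fix}
Suppose that a number $L>0$ satisfies
\begin{equation}\label{Lcond}
\max_{\overline\cO}J_0\le L,\qquad 4L<\mu d,\qquad g(L)\,v(L/\mu)>M .
\end{equation}
Suppose also that $B\sigma\le L$ on $\overline\cO$ for every axisymmetric $\sigma$ of mass $M$ with
\begin{equation}\label{barrier}
0\le\sigma\le g(4L-\mu\psi)1_{\cO\cap D}.
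\end{equation}
Then there is a solution of mass $M$ supported in $\overline\cO$.
\end{lemma}

\begin{proof}
Let $X$ be the closed convex set of axisymmetric $w\in C(\overline\cO)$ with $0\le w\le L$. For $w\in X$ there is a unique $\lambda(w)$ such that
\[
\rho_w=g\big(w+J_0-\mu\psi+\lambda(w)\big)1_{\cO\cap D}
\]
has mass $M$. By monotonicity, $|\lambda(w)-\lambda(w')|\le\|w-w'\|_\infty$. If $\lambda(w)\ge2L$, the mass would be at least $g(L)v(L/\mu)>M$. So $\lambda(w)<2L$, and $\rho_w$ satisfies \eqref{barrier}.

Thus $w\mapsto B\rho_w$ maps $X$ continuously into itself. Its range is precompact by Lemma \ref{lem:pot}(a). Schauder's theorem gives a fixed point $w$. Since $4L<\mu d$, the density $\rho_w$ vanishes near $\partial\cO\cap D$. It is therefore continuous on $D$ and satisfies \eqref{bern}.
\end{proof}

\begin{lemma}\label{lem:geom}
Under the geometric hypotheses of Theorem \ref{thm:heavy}(b), let $\nu=(3+\alpha)/(1+\alpha)$. Then
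\begin{equation}\label{geom}
\psi\ge c\dist(\cdot,K)\ \text{ on }\overline\cO\cap D,\qquad v(s)\ge cs^\nu\ \text{ for small }s .
\end{equation}
\end{lemma}

\begin{proof}
The zero set $Z$ of $\psi$ in $\overline\cO\cap D$ is a non-empty compact subset of $\cO$. In the connected interior of $D$, the function $\psi$ is analytic and non-constant, and $\Delta\psi=-2\omega^2\le0$. By the strong minimum principle, $Z\subset\partial K$.

We use Hopf's lemma in the following form (see \cite{AN}): a positive superharmonic function that vanishes at a $C^{1,\alpha}$ boundary point, and is differentiable there, has positive derivative along the inner normal. So on $Z$, $\nabla\psi$ is a positive multiple of the normal pointing into $D$.

If $x\in D$ is close to $Z$ and $y$ is a nearest point of $\partial K$, it follows that $\psi(x)\ge\psi(y)+c|x-y|\ge c|x-y|$. Away from $Z$, $\psi$ has a positive lower bound. This proves the first inequality.

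At a point of $Z$, take tangential and normal coordinates $(y,t)\in\R^2\times\R$. Locally $D$ contains $\{t\ge C|y|^{1+\alpha}\}$, and on this set $\psi\le C't$. The part of this set where $t<s/C'$ has volume $cs^{1+2/(1+\alpha)}=cs^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Under \eqref{fgamma} put $n=1/(\gamma-1)$, so that $cu^n\le g(u)\le Cu^n$ for $u\ge1$.

In cases (a) and (c) take $L=\mu d/5$. Then \eqref{Lcond} holds for large $\mu$. Let $\sigma$ satisfy \eqref{barrier}. In case (a), $g(4L)=o(L^3)$, so $B\sigma=o(L)$ by Lemma \ref{lem:pot}(a). In case (c), $B\sigma\le C\log L$ on $\overline\cO$ by Lemma \ref{lem:pot}(b). In both cases Lemma \ref{lem:fix} applies.

In case (b), define $L$ by $L^{n+\nu}=C_1M\mu^\nu$. Then $L\to\infty$ and $L/\mu\to0$. By \eqref{geom}, \eqref{Lcond} holds for large $\mu$ if $C_1$ is a large constant independent of $M$. A density satisfying \eqref{barrier} is at most $CL^n$, and it lies within distance $CL/\mu$ of $\partial K$. So its mass in any ball of radius $t$ is at most $\min(M,CL^{n+1}\mu^{-1}t^2)$. By \eqref{layer},
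\begin{equation}\label{thin}
B\sigma\le C\big(ML^{n+1}\mu^{-1}\big)^{1/2}=C'M^{\frac12(1+\frac1\nu)}L^{\frac n2(1-\frac1\nu)},
\end{equation}
with $C'$ independent of $M$ and $\mu$. The exponent of $L$ is $n/(3+\alpha)$. It is less than $1$ if $\gamma>\gamma_\alpha$, and then $B\sigma\le L$ for large $\mu$. It equals $1$ if $\gamma=\gamma_\alpha$, and then $B\sigma\le L$ if $M$ is small.

In case (d) with $\omega=0$, \eqref{geom} holds with $\nu=1$. The same argument applies, and the right side of \eqref{thin} is bounded. If $\omega>0$, then $\Psi\le M_K/|x|+\frac12\omega^2|x|^2$ on $D$, with equality only for $z=0$. The right side is strictly decreasing in $|x|$ near $|x|=a$. So a thin solid torus around the equator is a well, and (c) applies.
\end{proof}

\section{Non-existence for Fast Rotation with Fixed Core Density}\label{sec:fast}

We use a horizontal virial inequality. The estimate for the low density part is a form of Poincar\'e's classical bound on the angular velocity.

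\begin{proof}[Proof of Theorem \ref{thm:fast}]
By Lemma \ref{lem:pot}(a) and \eqref{finf}, we can choose $s_*$ so that $2G(\rho1_{\rho>s_*})\le\int f(\rho)$ for every bounded $\rho$ of mass $M$. Let $w(r)=Mr^{-3}\log(1+s_*r^3/M)$.

Suppose $\rho$ is a solution. Then $0<\int p<\infty$, because $f(s)\le Cs$ on bounded sets. Each horizontal ray from the axis meets $D\cap\{r>0\}$ in a half line. On it, \eqref{bern} and \eqref{fastcond} give
\[
\partial_rp\ge\rho\,\partial_rB\rho+C_0\rho rw .
\]
Multiply by $r\xi$, where $\xi=\min(r,L)$, and integrate by parts. The boundary term at the inner end has a favorable sign, and $\liminf_{r\to\infty}rp=0$ on almost every ray. Integrating over the rays and writing $X=\xi\mathbf e_r$, we obtain
\[
\int p\Big(\xi'+\frac\xi r\Big)+C_0\int\rho\,\xi rw\le\frac12\iint\rho(x)\rho(y)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}\,dx\,dy .
\]
The field $X$ is $1$-Lipschitz. Let $L\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. With the kernel $k(x)=(x_1^2+x_2^2)/|x|^3$, we get
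\begin{equation}\label{virial}
2\int p+C_0\int\rho r^2w\le H(\rho):=\frac12\int\rho\,(k*\rho).
\end{equation}

Since $k=\partial_z^2|x|$ has Fourier transform $8\pi\zeta_3^2/|\zeta|^4\ge0$, the quadratic form $H$ is non-negative. So $H(\rho)\le2H(\rho_1)+2H(\rho_2)$, where $\rho_1=\rho1_{\rho\le s_*}$ and $\rho_2=\rho-\rho_1$. As $k\le1/|x|$, we have $2H(\rho_2)\le\int p$.

The integral of $k$ along any vertical line off the axis is $2$. By symmetry and Lemma \ref{lem:pot}(b),
\begin{align*}
H(\rho_1)&=\int\rho_1(x)\int_{r(y)\le r(x)}k(x-y)\rho_1(y)\,dy\,dx\\
&\le\int\rho\,\min(2\pi s_*r^2,B\rho_1)\le C\int\rho r^2w ,
\end{align*}
where $C$ is absolute. With $C_0=2C$, \eqref{virial} gives $\int p\le0$, a contradiction.
\end{proof}

\section{Non-existence for Soft Equations of State with Heavy Core Density}\label{sec:soft}

Let $\beta=1+\alpha$. Our core is a ball with a crater at each pole. With $\vartheta$ the polar angle, let
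\[
K=\{|x|<\varrho(\vartheta)\},\qquad\varrho(\pi-\vartheta)=\varrho(\vartheta),\qquad1\le\varrho<2 .
\]
We take $\varrho$ continuous, smooth on $(0,\pi)$ and non-decreasing on $[0,\pi/2]$, and such that near the poles $\partial K$ is the surface $|z|=1+r^\beta$. Then $\partial K$ has the regularity stated in Theorem \ref{thm:soft}. Fix $0<\epsilon<1/2$ such that
\[
D\cap\{r\le2\epsilon\}=\{|z|\ge1+r^\beta,\ r\le2\epsilon\}.
\]
Let $\rho_K$ be smooth and radial, with mass $1$ and support in $S(0,1)$. Then $\Phi=1/|x|$ on $D$.

We begin with a reflection principle that does not require a single constant in \eqref{bern}. It is an infinitesimal form of continuous Steiner symmetrization \cite{Br}. The idea of comparing pairs of intervals is taken from Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}.

Let $\rho\ge0$ be continuous on $D$ with compact support, and let $e$ be a unit vector. A \emph{chord} at level $h>0$ is a component $(a,b)$ of the intersection of $\{\rho>h\}\setminus\partial K$ with a line parallel to $e$. We order the endpoints so that $a\cdot e<b\cdot e$. Let $x^*$ denote the reflection of $x$ in the plane $\{x\cdot e=s\}$.

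\begin{lemma}\label{lem:refl}
Suppose $A'(\rho)-B\rho-V$ is locally constant on $\{\rho>0\}$. Suppose that every chord with midpoint in $\{x\cdot e>s\}$ satisfies $a\notin\partial K$ and $V(b)<V(a)$. If $x\cdot e>s$ and $\rho(x)>0$, then the segment $[x^*,x]$ lies in $D$, we have $\rho\ge\rho(x)$ on it, and $B\rho(x^*)\ge B\rho(x)$.
\end{lemma}

\begin{proof}
Split the open set $\{(x,h):x\notin\partial K,\ 0<h<\rho(x)\}$ into Borel sets $\Lambda_+$ and $\Lambda_-$. Here $(x,h)\in\Lambda_+$ if the chord through $x$ at level $h$ has its midpoint in $\{x\cdot e>s\}$. Since $\partial_e|x|^{-1}$ is odd,
\begin{equation}\label{pairs}
\int_{\Lambda_+}\partial_eB\rho(x)\,dx\,dh=\int_{\Lambda_+}\int_{\Lambda_-}\partial_e\frac1{|x-y|}\,dy\,dh'\,dx\,dh .
\end{equation}
These integrals converge absolutely.

Take a chord from $\Lambda_+$ and one from $\Lambda_-$, on lines at distance $d>0$. Let their half lengths be $l,l'$, and let their midpoints have $e$-coordinates $c>c'$. The pair contributes $\varphi(c-c'+l)-\varphi(c-c'-l)$, where
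\[
\varphi(t)=\int_{-l'}^{l'}\big((t-t')^2+d^2\big)^{-1/2}dt' .
\]
The function $\varphi$ is even and decreases in $|t|$, so the contribution is non-positive. By Fubini's theorem, \eqref{pairs} is non-positive.

On the other hand, a chord from $\Lambda_+$ has $\rho(a)=h\le\rho(b)$, and $\rho>0$ on $[a,b]$. Hence $B\rho(b)-B\rho(a)\ge V(a)-V(b)>0$. So \eqref{pairs} is positive unless $\Lambda_+$ is a null set.

Thus for almost every $(x,h)$ with $x\cdot e>s$ and $0<h<\rho(x)$, the chord through $x$ contains $[x^*,x]$. The first two assertions follow by continuity. For the third, use
\begin{equation}\label{reflpot}
B\rho(x^*)-B\rho(x)=\int_{y\cdot e>s}\big(\rho(y^*)-\rho(y)\big)\Big(\frac1{|x-y|}-\frac1{|x^*-y|}\Big)dy ,
\end{equation}
in which both factors are non-negative.
\end{proof}

From now on, $\rho$ is a compactly supported solution of mass $M$ with $\Omega\equiv0$ and potential $\mu/|x|$. We write $u=A'(\rho)$ and $n=1/(\gamma-1)$. We take $\mu$ large, depending only on $M$, $f$ and $K$.

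\begin{lemma}\label{lem:bdd}
The support of $\rho$ lies in $S(0,25)$.
\end{lemma}

\begin{proof}
Let $R=\sup\{|x|:\rho(x)>0\}$ and suppose $R\ge25$. A chord starting on $\partial K$ has its midpoint in $\{x\cdot e\le R/2+1\}$. A chord with midpoint in $\{x\cdot e>0\}$ has $|b|>|a|$. So Lemma \ref{lem:refl} applies, with $V=\mu/|x|$, for every $e$ and every $s\ge R/2+1$.

Pick $x$ with $\rho(x)>0$ and $|x|\ge R-1$, and let $y\in S(5x/|x|,1)$. The plane bisecting $[x,y]$ has distance
\[
\frac{|x|^2-|y|^2}{2|x-y|}\ge\frac{|x|^2-36}{2(|x|-4)}\ge\frac{|x|+3}2\ge\frac R2+1
\]
from the origin. So $\rho>0$ on $[y,x]$ and $B\rho(y)\ge B\rho(x)$. By \eqref{bern}, $u(y)\ge\mu(\frac16-\frac1{24})$. Hence $M\ge g(\mu/8)$, which fails for large $\mu$.
\end{proof}

\begin{lemma}\label{lem:loc}
We have $\rho=0$ on $\{\epsilon\le r\le2\epsilon\}$, and the mass in $\{r\ge\epsilon\}$ is at most $M/3$.
\end{lemma}

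\begin{proof}
In this proof, constants may depend on $M$. Follow the ray from a point of $\{\rho>0\}$ away from the origin to the first zero of $\rho$. This shows that every constant in \eqref{bern} is negative, so $u\le B\rho+\mu$.

Let $P=\max r^2u$. On $S(x,r/2)$, where $r=r(x)$, we have $\rho\le C(1+P/r^2)^n$. Lemma \ref{lem:pot}(b) gives
\[
r^2B\rho\le Cr\log(2+P/r^2)\le C\log(2+P)\quad\text{for }0<r\le25 .
\]
So $P\le C\log(2+P)+C\mu$, and hence $P\le C\mu$. Consequently $B\rho\le C\log\mu$ for $\epsilon/4\le r\le25$.

We claim that $u\le B\rho$ on $D\cap\{r\ge\epsilon/4\}$. On this set $|x|\ge1+2\epsilon'$ for a fixed $\epsilon'>0$. Suppose $u(x)>B\rho(x)$ at such a point, say with $z(x)\ge0$. Then the constant in \eqref{bern} at $x$ satisfies $\lambda>-\mu/|x|$. The set $Z=\{y\in D:\ |y|\le|x|,\ y_3\ge0\}$ is connected because $\varrho$ is monotone. On $Z$ the function $B\rho+\mu/|y|+\lambda$ is positive. So the subset of $Z$ where $u$ equals this function is open and closed, and hence is all of $Z$. Then $u\ge c\mu$ on $\{y\in D:|y|\le1+\epsilon',\ y_3\ge0\}$, a fixed set of positive volume. For large $\mu$ this contradicts $\int\rho=M$, and the claim is proved.

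By the claim and Lemma \ref{lem:pot}(b),
\[
u\le C\log\mu,\qquad|\nabla B\rho|\le C(\log\mu)^{n/2}\qquad\text{for }r\ge\epsilon/2 .
\]
Consider a segment in $D\cap\{r\ge\epsilon/2\}$ that starts in $\{\rho>0\}$, and along which $|y|$ decreases at a rate bounded below by a fixed positive constant. By \eqref{bern}, $u$ stays positive along it and increases at rate at least $c\mu$. So its length is at most $C\mu^{-1}\log\mu$.

Let $\rho(x)>0$ and $r(x)\ge\epsilon$. Moving toward the origin, we find $|x|-\varrho(\vartheta)\le C\mu^{-1}\log\mu$. So the mass in $\{r\ge\epsilon\}$ is at most $C\mu^{-1}(\log\mu)^{n+1}\le M/3$.

If also $r(x)\le2\epsilon$, say with $z(x)>0$, move halfway toward the pole $x_0=(0,0,1)$. This segment lies in the convex set $\{z\ge1+r^\beta,\ r\le2\epsilon\}\subset D$. On it $r\ge\epsilon/2$ and $y\cdot(y-x_0)\ge\epsilon^2/4$, so $|y|$ decreases at a fixed rate. Its length is at least $\epsilon/2$, which is impossible for large $\mu$.
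\end{proof}

After reflecting in $z$ if necessary, the part $\rho_+$ of $\rho$ in $\Gamma=\{r\le\epsilon,\ 1\le z\le25\}$ has mass $m\ge M/3$. It is continuous on $D$, and $A'(\rho_+)-B\rho_+-V$ is locally constant on $\{\rho_+>0\}$, where
\[
V=\frac\mu{|x|}+B(\rho-\rho_+).
\]
The support of $\rho-\rho_+$ has distance at least $\epsilon$ from $\Gamma$. So on $\Gamma$ the first and second derivatives of $B(\rho-\rho_+)$ are $O(M)$. By axisymmetry, its $r$-derivative is $O(Mr)$. For large $\mu$ we therefore have, on $\Gamma$,
\begin{equation}\label{V}
\partial_rV<0\ \text{ for }r>0,\qquad-2\mu\le\partial_zV\le-c_0\mu,\qquad(\partial_1+\partial_z)V<0 .
\end{equation}
Here $c_0>0$ is absolute, and all constants below are independent of $M$ and $\mu$. Let $R=\sup\{r(x):\rho_+(x)>0\}$, so that $0<R\le\epsilon$.

\begin{lemma}\label{lem:shape}
The density $\rho_+$ is non-increasing in $r$ and is supported in $\{1\le z\le1+10R\}$.
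\end{lemma}

\begin{proof}
Take $e=(1,0,0)$ and $s=0$. A chord of $\rho_+$ with midpoint in $\{x_1>0\}$ has $r(b)>r(a)$. So $V(b)<V(a)$. Also $z\ge1+r(b)^\beta>1+r(a)^\beta$, so $a\notin\partial K$. Lemma \ref{lem:refl} gives the monotonicity.

Next take $e=(1,0,1)/\sqrt2$ and put $\zeta=x_1+z-1$. Along any segment in the support parallel to $e$, $\zeta$ changes by at most $4R$. At points of the support on $\partial K$, we have $\zeta\le R+R^\beta\le2R$. So chords starting on $\partial K$ lie in $\{\zeta\le6R\}$. By \eqref{V}, Lemma \ref{lem:refl} applies to the plane $\{\zeta=6R\}$. Any point of $\{\rho_+>0\}$ beyond this plane is thus joined to it by a segment in the support parallel to $e$. So $\zeta\le10R$ on the support. By axisymmetry, $z-1\le10R$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}]
We estimate the pressure from above and from below on the vertical segment
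\[
\Pi=\{(R/2,0,z):\ 1+(R/2)^\beta\le z\le25\}.
\]
Put $Y=m/R+\mu R^\beta$. Note that
\begin{equation}\label{Ylarge}
Y\ge(m^\beta\mu)^{1/(1+\beta)}\to\infty\quad\text{as }\mu\to\infty .
\end{equation}

\emph{Upper bound.} The column density $\Sigma(r)=\int\rho_+(r,z)\,dz$ is non-increasing, so $\Sigma(r)\le m/(\pi r^2)$. On $\Pi$, the gas in $\{r<R/4\}$ contributes at most $16m/R^2$ to $|\partial_zB\rho_+|$. In $\{r\ge R/4\}$ we have $\rho_+(r,z)\le\rho_+(R/4,z)$. Since
\[
\int_{\R^2}\frac{|t|}{(|y|^2+t^2)^{3/2}}\,dy=2\pi\qquad(t\ne0),
\]
this part contributes at most $2\pi\Sigma(R/4)$. Hence
\begin{equation}\label{vert}
|\partial_zB\rho_+|\le48m/R^2\quad\text{on }\Pi .
\end{equation}
Integrate $\partial_zp=\rho_+\partial_z(B\rho_+ +V)$ down from the top of $\Pi$. Since $R\le1\le\beta$, we get
\begin{equation}\label{upper}
\max_\Pi p\le\Sigma(R/2)\Big(\frac{48m}{R^2}+2\mu\Big)\le CmR^{-2-\beta}Y\le Cm^{-1-\beta}Y^{3+\beta}.
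\end{equation}

\emph{Lower bound.} Choose $\bar x=(r_1,0,z_1)$ with $\rho_+(\bar x)>0$ and $r_1\ge3R/4$. Let $x=(R/2,0,z_1)\in\Pi$. By Lemma \ref{lem:shape}, $\rho_+>0$ on $[x,\bar x]$. The bisecting plane is $\{y_1=s\}$ with $s\ge5R/8$. As in \eqref{reflpot},
\[
B\rho_+(x)-B\rho_+(\bar x)=\int_{y_1<s}\big(\rho_+(y)-\rho_+(y^*)\big)\Big(\frac1{|x-y|}-\frac1{|\bar x-y|}\Big)dy .
\]
Both factors are non-negative. If $y$ is in the support and $y_1<0$, then $\rho_+(y^*)=0$. Moreover $|\bar x-y|^2-|x-y|^2\ge5R^2/16$, and both distances are at most $11R$. So the second factor is at least $c/R$. The half space $\{y_1<0\}$ carries mass $m/2$, and $V(x)>V(\bar x)$. Hence
\[
u(x)\ge cm/R .
\]

If $c_0\mu\le96m/R^2$, then $\mu R^\beta\le Cm/R$, so $u(x)\ge cY$. Otherwise \eqref{V} and \eqref{vert} give $\partial_zu\le-c_0\mu/2$ on $\Pi$ wherever $u>0$. Since $z_1\ge1+(3R/4)^\beta$, we can descend from $x$ along $\Pi$ by a distance $cR^\beta$, and $u$ gains at least $c\mu R^\beta$. In both cases $\max_\Pi u\ge cY$. By \eqref{fgamma} and \eqref{Ylarge}, $\max_\Pi p\ge cY^{n+1}$ for large $\mu$.

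Comparing this with \eqref{upper}, and recalling that $\beta=1+\alpha$ and $m\ge M/3$, we obtain
\[
M^{2+\alpha}\,Y^{\,n-3-\alpha}\le C,
\]
with $C$ independent of $M$ and $\mu$. In case (i) we have $n>3+\alpha$, and this contradicts \eqref{Ylarge}. In case (ii) we have $n=3+\alpha$, and it fails for large $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} D. E. Apushkinskaya and A. I. Nazarov, The normal derivative lemma and surrounding issues, \emph{Russian Math. Surveys} 77 (2022), 189--249.

\bibitem{Au} G. Auchmuty, The global branching of rotating stars, \emph{Arch. Rational Mech. Anal.} 114 (1991), 179--194.

\bibitem{AB} J. F. G. Auchmuty and R. Beals, Variational solutions of some nonlinear free boundary problems, \emph{Arch. Rational Mech. Anal.} 43 (1971), 255--271.

\bibitem{Br} F. Brock, Continuous Steiner-symmetrization, \emph{Math. Nachr.} 172 (1995), 25--48.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, \emph{Invent. Math.} 218 (2019), 889--977.

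\bibitem{Ch} S. R. Charles, Nonlinear stability and instability of rotating Riesz star solutions of the compressible Euler-Riesz equations, arXiv:2607.27925.

\bibitem{JM} J. Jang and T. Makino, On slowly rotating axisymmetric solutions of the Euler-Poisson equations, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 873--900.

\bibitem{KL} W.-C. Kuan and S.-S. Lin, Numbers of equilibria for the equation of self-gravitating isentropic gas surrounding a solid ball, \emph{Japan J. Indust. Appl. Math.} 13 (1996), 311--331.

\bibitem{Li} Y. Y. Li, On uniformly rotating stars, \emph{Arch. Rational Mech. Anal.} 115 (1991), 367--393.

\bibitem{L1} P.-L. Lions, Minimization problems in $L^1(\R^3)$, \emph{J. Funct. Anal.} 41 (1981), 236--275.

\bibitem{L2} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

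\bibitem{Ma} T. Makino, On a mathematical model of the rotating atmosphere of the Earth, arXiv:2206.06532.

\bibitem{SW1} W. A. Strauss and Y. Wu, Steady states of rotating stars and galaxies, \emph{SIAM J. Math. Anal.} 49 (2017), 4865--4914.

\bibitem{SW2} W. A. Strauss and Y. Wu, Rapidly rotating stars, \emph{Comm. Math. Phys.} 368 (2019), 701--721.

\bibitem{Wu} Y. Wu, Existence of rotating planet solutions to the Euler-Poisson equations with an inner hard core, \emph{Arch. Ration. Mech. Anal.} 219 (2016), 1--26. Theorem numbers refer to arXiv:1410.3719.

\end{thebibliography}

\end{document}
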